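\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbV}{\mathbb V}
\newcommand{\bbL}{\mathbb L}
\newcommand{\K}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sW}{\mathsf W}
\newcommand{\sE}{\mathsf E}
\newcommand{\sA}{\mathsf A}
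\newcommand{\sT}{\mathsf T}
\newcommand{\tR}{\widetilde R}
\newcommand{\md}{\text{-mod}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Kir}{Kir}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Relative Koszul duality without a polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a hyperspherical $G$-variety, not necessarily polarizable, whose anomaly vanishes or is absorbed by a metaplectic twist of $G$. Let $Q$ be its quantized $S$-dual algebra. We prove a graded Koszul duality between monodromic $Q$-modules and the principal part of the category of Borel-equivariant modules over the quantization of $X$. The result uses no conjecture, and has a version for every rational infinitesimal character. If the basic object generates the local category, as Ben-Zvi, Sakellaridis and Venkatesh predict, then the principal part is the whole category. This removes the polarization hypothesis from a theorem of Braverman, Finkelberg and Travkin. For the symplectic mirabolic space we obtain the full duality unconditionally.
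\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hyperspherical varieties and their local categories}\label{setup}
Let $G$ be a connected reductive group over $\C$. Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\fg$, a reductive subgroup $H\subset G$ centralizing it, and a symplectic representation $S$ of $H$. Choose maximal tori $T_H\subset T$ with $h\in\ft$, and denote the Weyl groups by $W_H$ and $W$. Let $\fg=\bigoplus\fg_i$ be the grading by $\ad h$, and regard $f$ as a linear form on $\fg$. Put
\[U=\exp\fg_{\ge1},\qquad J=H\ltimes U,\qquad M=S\oplus\fg_1,\]
where $\fg_1$ carries the symplectic form $f([x,y])$. The group $J$ acts on $M$ by affine symplectic maps. Its Lie algebra maps to the Weyl algebra $\sW(M)$: by quadratic elements on $\mathfrak h$, tautologically on $\fg_1$, and by $f$ on $\fg_{\ge2}$. Set
\[X=(T^*G\times M)/\!\!/J,\qquad Q(X)\md=(D(G)\otimes\sW(M)\md)^J.\]
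Here $D(-)$ is the dg category of $D$-modules, and a superscript means strong invariants. Every hyperspherical variety has this form \cite[Theorem 3.6.1]{bzsv}. We do not assume that $M$ has an $H$-stable Lagrangian subspace.

Let $\K=\C(\!(t)\!)$, $\cO=\C[\![t]\!]$ and $\Gr=G(\K)/G(\cO)$. Fix a semisimple $H$-endomorphism $d$ of $S$ with rational eigenvalues such that $d-\frac12\in\mathfrak{sp}(S)$, and put $d=\frac12$ on $\fg_1$. The default is $d=\frac12$ everywhere. Let $\varrho$ act on $\fg(\K)$ by $t\partial_t+\frac12\ad h$ and on $M(\K)$ by $t\partial_t+d$. It preserves the residue form on $M(\K)$ and the character $\psi=\Res f$. It generates a torus $\Gm^{\rm rot}$, which we replace by a sufficiently divisible finite cover. Put $\Gamma=J(\K)\rtimes\Gm^{\rm rot}$.

Let $\cW$ be the dg category of discrete modules over the Weyl algebra of $M(\K)$. The group $\Gamma$ acts on it strongly, with a twist by the metaplectic $\mu_2$-gerbe; see \cite[\S10]{ra} and \cite[Lemma 2.4.1]{bdfrt} for the Weil representation. We assume that this gerbe is the restriction of a multiplicative $\mu_2$-gerbe $\kappa$ on $G(\K)\rtimes\Gm^{\rm rot}$, compatibly with the trivializations over the arc groups. We allow the trivial gerbe, which is the anomaly-free case, and products of the twistings of \cite{fl}. Accordingly, $G^\vee$ is the Langlands dual or the metaplectic dual group. Then $\Gamma$ acts without a twist on
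\[\cD=D_\kappa(\Gr)\otimes\cW.\]

Call an object of $\cD$ \emph{finite} if it is a bounded holonomic complex on a finite union of Schubert varieties, with coefficients in the Weyl algebra of some $t^{-n}M(\cO)/t^nM(\cO)$. Call it \emph{locally finite} if its $!$-restriction to every Schubert variety is finite. The \emph{local category} $\cC_X\subset\cD^\Gamma$ consists of the locally finite objects whose $!$-fibers vanish outside the $J(\K)$-saturation of finitely many Schubert varieties.

Let $v\in\cW$ be the vacuum module. The basic object $\delta\in\cC_X$ is the $*$-extension from the orbit $J(\K)\cdot1$ of the equivariant object with fiber $v$. For $V\in\operatorname{Rep}G^\vee$, let $\cS_V$ be the Satake sheaf and put $x_V=\delta*\cS_V$. The \emph{quantized $S$-dual algebra} is the graded $G^\vee$-algebra $Q_\hbar$ defined by
\[\Ext(x_V,x_{V'})=\Hom^{G^\vee}_{Q_\hbar}(Q_\hbar\otimes V,Q_\hbar\otimes V').\]
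Throughout, $\Ext$ means the sum over all degrees. This is the Plancherel algebra of \cite{bzsv}; see also \cite{bdfrt,na}. Put $Q=Q_\hbar/(\hbar-1)$.

The category $\cC_X$ is linear over $R_G=H^*_{G\times\Gm}(\pt)=\C[\ft]^W[\hbar]$. By the derived Satake equivalence (\cite{bf}, and \cite{si} in the twisted case), $Q_\hbar$ has a quantum moment map. Moreover, $\C[\ft]^W$ acts on $G^\vee$-equivariant $Q$-modules as the center of $U(\fg^\vee)$, through the difference of the two $\fg^\vee$-actions. The local conjecture (\cite[Conjecture 7.5.1]{bzsv}, \cite[Conjecture 1.1.2]{bft}), extended to our setting, contains the following assertions.

\begin{conj}\label{local}
Let $X$ be hyperspherical.
\begin{enumerate}
\item[(a)] The objects $x_V$ generate $\cC_X$ as a thick subcategory.
\item[(b)] $Q_\hbar$ is a graded quantization of the dual hyperspherical variety $X^\vee$.
\end{enumerate}
\end{conj}

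\subsection{The Koszul duality conjecture}\label{kd}
Finkelberg, Ginzburg and Travkin conjectured that $B$-equivariant $Q(X)$-modules are Koszul dual to $B^\vee$-monodromic $Q(X^\vee)$-modules \cite[Conjecture 1.1.3]{fgt}. Braverman, Finkelberg and Travkin deduced a $\Z/2$-graded version from the local conjecture when $X$ is a cotangent or twisted cotangent bundle \cite[Theorem 1.3.1]{bft}. They left the non-polarizable case open \cite[\S3.4.5]{bft}.

Following \cite{bgs,by}, we call triangulated categories $\cC$ and $\cC^\vee$ \emph{Koszul dual} if they have a common graded version in the following sense. There is a triangulated category $\cM$ with an autoequivalence $\langle1\rangle$, and there are exact functors $\alpha\colon\cM\to\cC$ and $\beta\colon\cM\to\cC^\vee$ with generating images, such that $\alpha\langle1\rangle\simeq[1]\alpha$, $\beta\langle1\rangle\simeq\beta$, and
\begin{equation}\label{degrade}
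\begin{aligned}
\Hom(\alpha m,\alpha m')&=\textstyle\bigoplus_n\Hom(m,m'\langle n\rangle[-n]),\\
\Hom(\beta m,\beta m')&=\textstyle\prod_n\Hom(m,m'\langle n\rangle).
\end{aligned}
\end{equation}

Fix a rational element $\lambda\in\ft$. Let $\cA_\lambda$ be the abelian category of finitely generated $G^\vee$-equivariant $Q$-modules with generalized infinitesimal character $\lambda$. The completions at $\lambda$ of the modules $Q\otimes V$ are projective pro-objects of $\cA_\lambda$. Let $\widehat\cC^\vee_\lambda$ be the bounded homotopy category of their direct summands. For regular $\lambda$, Beilinson--Bernstein localization identifies $\cA_\lambda$ with $B^\vee$-monodromic $Q$-modules whose generalized weights are congruent to $\lambda-\rho$. Then $\widehat\cC^\vee_\lambda$ is the free-monodromic derived category, and its fiber at $\lambda$ is the category of compact twisted $B^\vee$-equivariant complexes. This is explained in \cite[\S3.1]{bft} and involves no polarization.

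On the other side we define in \S\ref{fixed} a category $\cC_\lambda$. Put $s=e^{2\pi i\lambda}$, and call $\lambda$ \emph{adapted} if $s$ is central in $G$, while $se^{-\pi ih}$ lies in $T_H$ and acts on $S$ as $e^{-2\pi id}$. For adapted $\lambda$,
\begin{equation}\label{adapted}
\cC_\lambda=\big(D(G/P_\lambda)\otimes\sW(M)\md\big)^J_{\rm hol}.
\end{equation}
Here $P_\lambda$ is the parabolic subgroup defined by $\lambda$, the subscript means bounded holonomic complexes, and there are half-integral twists prescribed by $\kappa$. So $\cC_\lambda$ consists of $P_\lambda$-equivariant $Q(X)$-modules, and $P_\lambda$ is a Borel subgroup if $\lambda$ is regular. For general $\lambda$, the group $G$ is replaced by the centralizer of $s$, and $X$ by a fixed locus.

Each $x_V$ gives an explicit semisimple complex $\cE_V\in\cC_\lambda$; see \eqref{EV}. We call a simple object \emph{principal} if it occurs in some $\cE_V$. There are finitely many principal simple objects. Let $\bbL$ be their direct sum, let $E=\Ext(\bbL,\bbL)$, and let $\cC^\pr_\lambda$ be the thick subcategory generated by $\bbL$.

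\subsection{The main theorem}
\begin{thm}\label{main}
Let $X$ be as in \S\ref{setup}, and let $\lambda$ be rational.
\begin{enumerate}
\item $\cA_\lambda$ is equivalent to the category of finite-dimensional $E$-modules on which $E^{>0}$ acts nilpotently.
\item $\cC^\pr_\lambda$ and $\widehat\cC^\vee_\lambda$ are Koszul dual, and the principal simple objects correspond to the indecomposable projectives. The duality restricts to the compact objects, that is, to the objects with finite-dimensional $\Ext$-algebra.
\item If $\lambda$ is regular, the monodromic version of $\cC_\lambda^\pr$ is Koszul dual to the category of compact twisted $B^\vee$-equivariant complexes of $Q$-modules.
\item If the assertion of Conjecture~\ref{local}(a) holds for $X$, then $\cC_\lambda^\pr=\cC_\lambda$.
\end{enumerate}
\end{thm}

In (3), the monodromic version is the thick subcategory generated by $\bbL$ after restricting the equivariance from $P_\lambda$ to its unipotent radical.

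Parts (1)--(3) use no conjecture, and Conjecture~\ref{local}(b) serves only to identify $Q$ with $Q(X^\vee)$. Thus the local conjecture implies the Koszul duality conjecture whether or not $X$ is polarizable.

To recover the setting of \cite{bft}, write a smooth affine $G$-variety as $Y=G\times^HN$. Take $h=0$, $S=N\oplus N^*$, $d=0$ on $N$, $d=1$ on $N^*$, and $\kappa$ trivial. Then every integral $\lambda$ is adapted, $\cC_\lambda$ is the holonomic part of $D(Y)^{P_\lambda}$, and no cover of the rotation group is needed. In this case Theorem~\ref{main} gives a graded form of \cite[Theorem 1.3.1]{bft} and extends it to singular $\lambda$.

\subsection{The symplectic mirabolic case}
Let $X=T^*\Sp(2n)\times\C^{2n}$, acted on by $G=\Sp(2n)\times\Sp(2n)$. This variety is anomalous and has no polarization. Its dual is $X^\vee=\C^{2n+1}\otimes\C^{2n}$, acted on by $G^\vee=\SO(2n+1)\times\Sp(2n)$. Let $\cB$ be the flag variety of $\Sp(2n)$, and let $D_{1/2}(\cB)$ be twisted by the square root of the Pl\"ucker bundle of the Lagrangian Grassmannian.

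\begin{thm}\label{mirabolic}
The category
\[\big(D(\cB)\otimes D_{1/2}(\cB)\otimes\sW(\C^{2n})\md\big)^{\Sp(2n)}_{\rm hol}\]
is Koszul dual to the free-monodromic category of $B^\vee$-monodromic modules over the Weyl algebra $\sW(\C^{2n+1}\otimes\C^{2n})$, with generalized weights in $\Z^n\times(\frac12+\Z)^n$. The duality also holds with equivariant and monodromic objects interchanged.
\end{thm}

This is unconditional. It settles the case proposed in \cite[\S3.4.5]{bft}.

\subsection{What is not proved}
The best possible statement would be $\cC^\pr_\lambda=\cC_\lambda$ for every hyperspherical $X$, with no appeal to Conjecture~\ref{local}(a). We do not prove it. Some condition on $X$ is needed: for $T^*(\mathrm{SL}(2)/T)$, whose generic stabilizer is disconnected, the nontrivial local system on the open $B$-orbit is not principal.

There are two further limitations. The theorem concerns $X$ itself, rather than a fixed locus, only when $\lambda$ is adapted, and the existence of such $\lambda$ is a parity condition on $X$. Also, we work with holonomic complexes. These are all the locally compact ones when the zero level of the $B$-moment map is Lagrangian, as it is in the spherical and mirabolic cases \cite{fgt}.

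\subsection{Idea of the proof and earlier work}
We localize $\cC_X$ at a twisted loop rotation. This strategy comes from \cite{bzn}, \cite[Remark 1.1.4]{fgt} and \cite{bft}. The description of a block by an $\Ext$-algebra follows \cite{cg,so}. For Coulomb branches of cotangent type it is due to Webster \cite{we}. Special cases of the category $\cC_X$ appear in \cite{bdfrt,bft2,me}.

Without a polarization there is no space of loops whose fixed points one could take. We use instead the invariants of an isotropic lattice in $M(\K)$. This functor commutes with the centralizer of the rotation, and for a torus it can be computed in a polarization. Together with a cleanness lemma of the type proved in \cite{fgv}, it gives the localization theorem of \S\ref{locsec}.

The graded statement requires formality. Our modules are irregular, and $J$ does not act on their supports. So we restrict the equivariance to $T_H$, prove purity there with exponential Hodge modules, and descend by a relative form of the domination theorem of \cite{msz}.

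\section{Generalities on completions and formality}

\subsection{Completions}\label{completions}
Let $R=\C[\ft]^{W_\lambda}$, with $\ft^*$ and $\hbar$ in degree $2$. Map $R_G$ to $R[\hbar]$ by $p(x)\mapsto p(x+\hbar\lambda)$. This map is \'etale at $(x,\hbar)=(0,1)$. Let $\tR$ be the graded ring whose degree $2n$ part consists of the series $\sum_{i\ge0}r_i\hbar^{n-i}$ with $r_i\in R^{2i}$. It is flat over $R_G$, $R[\hbar]$ and $R$, and it contains $R$ as an $R$-module direct summand.

If $N$ is a finitely generated graded $R_G$-module, then $N\otimes_{R_G}\tR/(\hbar-1)$ is the completion of $N/(\hbar-1)N$ at $\lambda$. If $N$ is a finitely generated graded $R$-module, then $N\otimes_R\tR/(\hbar-1)=\prod_nN^n$.

To \emph{complete} an $R[\hbar]$-linear dg category means to tensor its morphism complexes with $\tR$. A \emph{local isomorphism} is an isomorphism in the completed category.

\subsection{Descent of formality}\label{descent}
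A dg $R$-algebra is \emph{formal over $R$} if it is quasi-isomorphic to its cohomology as a dg $R$-algebra. We use two standard remarks.

First, suppose that $A=\bigoplus A_n$ has a second grading, with $R^n$ in weight $n$, and that $A_n$ has cohomology only in degree $n$. Then $A\leftarrow\bigoplus\tau_{\le n}A_n\to H(A)$ shows that $A$ is formal over $R$.

Second, if $\REnd(\cE)$ is formal over $R$, then so is $\REnd(\cE')$ for any finite sum $\cE'$ of shifts of summands of $\cE$. Indeed, $\cE'$ corresponds to a graded projective module over $\Ext(\cE,\cE)$.

Over a field, the next lemma is proved in \cite{msz}.

\begin{lem}\label{domination}
Let $\phi\colon A\to A'$ be a morphism of dg $R$-algebras that has a retraction in the derived category of $R$-linear $A$-bimodules. If $A'$ is formal over $R$, then so is $A$.
\end{lem}

\begin{proof}
We may assume that $A$ is semi-free over $R$ and that $A'=H(A')$. Let $\epsilon$ be the derivation of a graded algebra that acts by $n$ in degree $n$. Factor $\phi$ into bimodule maps $A\hookrightarrow N\twoheadrightarrow A'$, where $N/A$ is semi-free and the second map is a quasi-isomorphism. The hypothesis then gives a strict retraction $N\to A$.

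The kernel of $N\to A'$ is acyclic. So, by induction on the generators of $A$, the derivation $\epsilon\phi$ lifts to a closed derivation $A\to N$ that equals $\epsilon$ on $R$. Composing with the retraction gives a closed derivation $D$ of $A$. It equals $\epsilon$ on $R$ and acts by $n$ on $H^n(A)$.

Consider the dg algebra
\[\widetilde A=\bigoplus_{n\in\Z}A[z,dz]\,e^{nz},\qquad\text{with differential } d_A+dz\,(\partial_z-D).\]
It is an $R$-algebra via $r\mapsto re^{(\deg r)z}$, and setting $z=dz=0$ gives a morphism $\widetilde A\to A$ of dg $R$-algebras. The operator $\partial_z+n-m$ on $H^m(A)[z]$ is bijective for $m\ne n$. For $m=n$ it is surjective with kernel $H^n(A)$. Hence the $n$th summand of $\widetilde A$ has cohomology $H^n(A)$, placed in degree $n$, and $\widetilde A\to A$ is a quasi-isomorphism. The first remark above applies to $\widetilde A$.
\end{proof}

\subsection{Weights for exponential modules}\label{exp}
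We use the Kirillov model \cite{ga}; compare the exponential Hodge structures of \cite{ks}. Let $\sT$ be a torus. Let $Y$ be a variety with an action of $\sT\times\Gm$ and an equivariant $\mu_2$-gerbe, by which all sheaves are twisted. Let $\Gm$ act on $\bbA^1$ with weight one, and let $p\colon Y\times\bbA^1\to Y$ be the projection. Fourier transform along $\bbA^1$, followed by restriction to $1$, defines
\[\Kir\colon D(Y\times\bbA^1)^{\sT\times\Gm}\to D(Y)^{\sT}.\]
We normalize it to be $t$-exact. On holonomic complexes it commutes with both direct images and both inverse images along $Y$.

The Fourier transform takes pullbacks under $p$ to complexes supported at $0$, and $(Y\times(\bbA^1\smallsetminus0))/\Gm=Y$. Hence the kernel of $\Kir$ consists of these pullbacks, and
\begin{equation}\label{kir}
\RHom(\Kir F,\Kir F')=\RHom(\Pi F,\Pi F'),\qquad \Pi F=\operatorname{cone}(p^*p_*F\to F).
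\end{equation}

Take the bounded derived category of mixed Hodge modules on the stack $(Y\times\bbA^1)/(\sT\times\Gm)$, with the enhancement and operations of \cite{tu}. Let $\sE(Y)$ be its quotient by the kernel of $\Kir$. A morphism in $\sE(Y)$ is invertible as soon as its image under $\Kir$ is.

We say that $F\in\sE(Y)$ has weights $\le w$ (resp.\ $\ge w$) if $\Kir$ kills $\operatorname{gr}^W_j\mathcal H^iF$ for all $j>w+i$ (resp.\ $j<w+i$). By d\'evissage, direct images, inverse images and tensor products with Hodge modules on $Y$ have their usual effect on weights.

By \eqref{kir}, $\RHom(\Kir F,\Kir F')$ underlies a complex of mixed Hodge structures, compatibly with composition. We write $\Ext(F,F')$ for its cohomology. If $F$ and $F'$ are pure of weights $w$ and $w'$, we call $\Ext(F,F')$ \emph{pure} when $\Ext^n$ has weight $n+w'-w$ for all $n$. This always holds for $Y=\pt$. Indeed, a simple object of $\sE(\pt)$ is a pure Hodge structure tensored with the delta module at $0$ or with the quadratic Kummer module, according to the gerbe. Both have $\Ext$-algebra $H^*_\sT(\pt)$.

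\begin{lem}\label{lift}
Let $\cL$ be a $\sT$-equivariant rank one local system with monodromy $\pm1$ on a stable smooth connected subvariety of $Y$. Let $\varphi$ be a $\sT$-invariant function on this subvariety, of weight one for $\Gm$. Then the minimal extension of $e^\varphi\otimes\cL$ is the image of a pure object of $\sE(Y)$.
\end{lem}

\begin{proof}
Let $\tau$ be the coordinate on $\bbA^1$. If $\cL$ has trivial monodromy along the $\Gm$-orbits, take the minimal extension of $\cL$ from the graph $\tau=\varphi$. Otherwise take the minimal extension of $\cL\otimes(\tau-\varphi)^{1/2}$. In both cases we get an equivariant pure Hodge module. Over the subvariety its image under $\Kir$ is $e^\varphi\otimes\cL$, and $\Kir$ commutes with minimal extension along $Y$.
\end{proof}

\section{Localization of the local category}\label{locsec}

\subsection{Fixed points}\label{fixed}
Put $A=T_H\times\Gm^{\rm rot}$ and $K=J(\cO)\rtimes\Gm^{\rm rot}$. Let $\sA_\lambda$ be the set of elements $a=\nu+\varrho$ of $\operatorname{Lie}A$ such that $\nu\in\ft_H$ and $\nu+h/2\in W\lambda+X_*(T)$. It has finitely many orbits under conjugation by the elements $t^\mu$, $\mu\in X_*(T_H)$.

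For $a\in\sA_\lambda$, denote the centralizers of $a$ in $G(\K)$, $J(\K)$, $\Gamma$ and $K$ by $G_a$, $J_a$, $\Gamma_a$ and $K_a$. These are algebraic groups. Evaluation at $t=1$ identifies $G_a$ and $J_a$ with the centralizers of $e^{2\pi i(\nu+h/2)}$ in $G$ and $J$.

Let $\Gr^a_\lambda$ be the set of points $gG(\cO)$ such that $\Ad(g^{-1})a$ is $G(\cO)$-conjugate to $t\partial_t+\lambda$. It is open and closed in the fixed locus $\Gr^a$. It is isomorphic to the projective variety $G_a/P_\lambda$, where $P_\lambda$ is the centralizer of $t\partial_t+\lambda$ in $G(\cO)$. Note that $H^*_{P_\lambda}(\pt)=R$.

Write $M(\K)=M_{<0}\oplus M_a\oplus M_{>0}$ according to the signs of the eigenvalues of $a$. Then $M_{>0}$ is an isotropic lattice, and $M_a$ is a finite-dimensional symplectic space. Put
\[\cD_a=D_\kappa(\Gr^a_\lambda)\otimes\sW(M_a)\md.\]
Direct image to $\Gr$ and induction from $M_a\oplus M_{>0}$ embed $\cD_a$ in $\cD$ as a full $\Gamma_a$-stable subcategory. The right adjoint
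\[r_a\colon\cD\to\cD_a\]
is $!$-restriction followed by derived $M_{>0}$-invariants. It is $\Gamma_a$-equivariant. Define
\[\cC_\lambda=\bigoplus_a(\cD_a^{J_a})_{\rm hol},\qquad \cC_\lambda^\hbar=\bigoplus_a(\cD_a^{\Gamma_a})_{\rm hol},\]
where $a$ runs over the $\Gamma$-conjugacy classes in $\sA_\lambda$. If $\lambda$ is adapted, there is a single class, and $(G_a,J_a,M_a)\simeq(G,J,M)$. This gives \eqref{adapted}.

By our choice of cover, $\Gamma_a=J_a\times A_a$, where the one-parameter subgroup $A_a$ generated by $a$ acts trivially on $\cD_a$. We therefore regard objects of $\cC_\lambda$ as objects of $\cC^\hbar_\lambda$. This tensors their morphism complexes with $\C[\hbar]$, and every simple object of $\cC^\hbar_\lambda$ arises in this way. The functors $r_a$ combine to an exact functor
\[r\colon\cC_X\to\cC_\lambda^\hbar,\]
which is linear along the map $R_G\to R[\hbar]$ of \S\ref{completions}.

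Since $a$ acts trivially on $\Gr^a_\lambda$, the spectrum of $H^*_A(\Gr^a_\lambda)$ has one point over $a$ for each connected component. These are also all its points over $(0,1)\in\operatorname{Spec}R[\hbar]$. So for $A$-equivariant objects of $\cD_a$, completion over $R[\hbar]$ agrees with completion over $H_A^*(\pt)$ at $a$.

\begin{lem}\label{localization}
Let $y\in\cD^K$ be finite and let $x\in\cD^K$ be locally finite. Then the functors $r_b$ induce an isomorphism
\[\Ext_K(y,x)\otimes_{R_G}\tR\xrightarrow{\ \sim\ }\bigoplus_{b\in\sA_\lambda/W_H}\Ext_{K_b}(r_by,r_bx)\otimes_{R[\hbar]}\tR.\]
\end{lem}

\begin{proof}
We have $\Ext_K=(\Ext_A)^{W_H}$, and likewise for $K_b$ and the stabilizer of $b$ in $W_H$. So it suffices to prove the analogous statement for $A$, with the sum over all $b\in\sA_\lambda$.

Replacing $x$ by a $!$-restriction, we may assume that both objects live on a finite union $Z$ of Schubert varieties, with coefficients in the Weyl algebra of $t^{-n}M(\cO)/t^nM(\cO)$. This space has an $A$-stable polarization $T^*\bbV$. Thus $y$ and $x$ are twisted equivariant holonomic complexes on $Z\times\bbV$, and $\Ext_A(y,x)$ is finitely generated over $H_A^*(\pt)$.

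The action of $H^*_A(\pt)\otimes R_G$ factors through $H_A^*(Z)$. The spectrum of $H_A^*(Z)$ is covered by copies of $\operatorname{Lie}A$, one for each point $t^\mu\in Z$. Each copy is finite over $\operatorname{Spec}R_G$, and maps to it by $b\mapsto\Ad(t^{-\mu})b$. Hence the completion of $\Ext_A(y,x)$ at $\lambda$ is the sum of its completions at the pairs $(b,\lambda)$ with $b\in\sA_\lambda$.

Fix $b$, and enlarge $n$ so that $M_{>0}$ lies between $t^nM(\cO)$ and $t^{-n}M(\cO)$. Choose the polarization so that the image of $M_{>0}$ consists of linear functions on $\bbV$. Then taking $M_{>0}$-invariants is $!$-restriction to $\bbV^b$. By the localization theorem (see \cite[\S2.2]{bft}), the completion at $b$ is computed by $!$-restriction to $Z^b\times\bbV^b$. The part of this fixed locus that lies over $\lambda$ is the one in $\Gr^b_\lambda$.
\end{proof}

\subsection{Cleanness}
Let $K'\subset\Gamma$ be a compact open subgroup containing $A$, and let $y\in\cD^{K'}$ be finite. The translates of $y$ form a $\Gamma$-equivariant object $\widetilde y$ of $D(\Gamma/K')\otimes\cD$ with $!$-fiber $y$ at the base point. Let $\Av(y)\in\cD^\Gamma$ be its de Rham direct image. Only a finite type part of $\Gamma/K'$ contributes over any given Schubert variety, so $\Av(y)\in\cC_X$. The base point gives a map $u\colon y\to\Av(y)$. For $K'=K$ and $y_V=\cS_V\boxtimes v$ we have $\Av(y_V)=x_V$.

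There is a parallel construction on fixed points. For $b\in\sA_\lambda$, let $v_b$ be the derived $M_{>0}$-invariants of $v$. Up to a shift, this is the simple $\sW(M_b)$-module generated by a vector killed by the Lagrangian subspace $L_b=M_b\cap M(\cO)$. Put $P_b=G_b\cap G(\cO)$ and $O_b=J_b\cdot1\subset G_b/P_b$. Let $\delta_b$ be the $*$-extension to $G_b/P_b$ of the equivariant object on $O_b$ with fiber $v_b$. If $\Phi$ is a $P_b\times A_b$-equivariant holonomic complex on $\Gr^b_\lambda$, then averaging $\Phi\boxtimes v_b$ from $K_b$ to $\Gamma_b$ gives the convolution $\delta_b*\Phi$.

\begin{lem}\label{clean}
\leavevmode
\begin{enumerate}
\item For $x\in\cC_X$, composition with $u$ gives $\Ext_\Gamma(x_V,x)\simeq\Ext_K(y_V,x)$.
\item The object $\delta_b$ is also the $!$-extension from $O_b$. For holonomic $F\in\cD_b^{\Gamma_b}$, the corresponding map $\Ext_{\Gamma_b}(\delta_b*\Phi,F)\to\Ext_{K_b}(\Phi\boxtimes v_b,F)$ is an isomorphism.
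\end{enumerate}
\end{lem}

\begin{proof}
Let $L=Z_G(h)$. Every point of $\Gr$ lies in $U(\K)l\cdot1$ for some $l\in L(\K)$. Define its degree to be the valuation of $\det(\Ad l|\fg_{\ge1})$. By the closure relations for semi-infinite orbits, the loci $\deg\le0$ and $\deg<0$ are closed. The orbit $O=J(\K)\cdot1$ has degree $0$, because each $\fg_i$ is a self-dual $H$-module. It is closed in the locus $\deg=0$, because $L/H$ is affine. So the boundary of $O$ has negative degree.

We claim that at a point of negative degree, $\psi$ is nontrivial on the stabilizer in $\exp\fg_{\ge2}(\K)$. We may assume that the point is $l\cdot1$. If $\psi$ vanishes on $\Ad(l)\fg_2(\cO)$, then $f'=\Ad(l^{-1})f$ lies in $\fg_{-2}(\cO)$. For $i>0$, the determinant of $(\ad f')^i\colon\fg_i\to\fg_{-i}$ then lies in $\cO$. This determinant is a nonzero constant times $\det(\Ad l|\fg_i)^2$. Thus the degree is nonnegative, which proves the claim.

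The group $\exp\fg_{\ge2}(\K)$ acts on $\cW$ through $\psi$. Hence an equivariant object has zero $!$-fibers at points of negative degree. The $!$-restriction of $x$ to $\overline O$ is therefore a $*$-extension from $O$, and this gives (1) for trivial $V$. The general case follows because convolution with $\cS_V$ has a right adjoint, namely convolution with the dual Satake sheaf, which commutes with $\Gamma$.

At a $b$-fixed point of negative degree, the Lie algebra of the stabilizer is $b$-stable. Since $\psi$ is $b$-invariant, it is nontrivial on the part of weight zero. So no nonzero $J_b$-equivariant object is supported on the boundary of $O_b$. This gives the first assertion of (2). The second follows as before, since $\Gr^b_\lambda$ and $G_b/P_b$ are projective.
\end{proof}

\subsection{The principal objects}\label{principal}
Let $K'$ and $y$ be as above. Then $r_a\Av(y)$ is the direct image of the holonomic complex $r_a\widetilde y$ from a finite type $\Gamma_a$-stable subscheme $\Omega\subset\Gamma/K'$.

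Let $c$ be the $*$-direct image of its restriction to $\Omega\smallsetminus\Omega^a$. Then $\Ext_A(c,c)$ is a module over $H_A^*(\Omega\smallsetminus\Omega^a)$, so its completion at $a$ vanishes. The same holds for its direct summand $\Ext_{\Gamma_a}(c,c)$. Consequently, the natural map
\begin{equation}\label{fixav}
\big(\text{direct image of the $!$-restriction of $r_a\widetilde y$ to $\Omega^a$}\big)\longrightarrow r_a\Av(y)
\end{equation}
is a local isomorphism.

Take $y=y_V$. The $J_a$-orbits on $(\Gamma/K)^a$ are open and closed. They correspond to the classes $b\in\sA_\lambda/W_H$ that are conjugate to $a$: the orbit of $\gamma K$ corresponds to $b=\Ad(\gamma^{-1})a$. Use $\gamma$ to identify $\cD_b$ with $\cD_a$. Then this orbit contributes $\delta_b*i_b^!\cS_V$, where $i_b\colon\Gr^b_\lambda\to\Gr$ is the inclusion.

The complex $i_b^!\cS_V$ is locally isomorphic to the hyperbolic restriction $\Phi_b\cS_V$ \cite[Corollary 2.2.4]{bft}. The latter is pure, and hence a direct sum of shifted simple perverse sheaves \cite{br}. Braden's theorem is a local statement, so the gerbe does not affect it. We conclude that $r(x_V)$ is locally isomorphic to the finite sum
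\begin{equation}\label{EV}
\cE_V=\bigoplus_{b\in\sA_\lambda/W_H}\delta_b*\Phi_b\cS_V.
\end{equation}

\begin{lem}\label{semisimple}
Each $\cE_V$ is a direct sum of shifts of simple objects of $\cC_\lambda$. Only finitely many simple objects occur as $V$ varies.
\end{lem}

\begin{proof}
By Lemma~\ref{clean}, $\delta_b$ is a shift of a simple equivariant module. It is semisimple as a non-equivariant module, because its socle is equivariant. Let $\Phi$ be a simple $P_b$-equivariant perverse sheaf. After choosing any polarization $M_b=T^*\bbV$, the convolution $\delta_b*\Phi$ becomes the direct image of a shifted semisimple holonomic module under the projective morphism
\[(G_b\times^{P_b}\Gr^b_\lambda)\times\bbV\to\Gr^b_\lambda\times\bbV.\]
Mochizuki's theorem \cite{mo} says that such a direct image has semisimple cohomology modules and satisfies the hard Lefschetz theorem. Both assertions are local on the target, so they hold in the twisted setting.

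The Lefschetz class can be chosen $J_b$-equivariant, and forgetting the equivariance is $t$-exact and conservative. So hard Lefschetz holds in $\cC_\lambda$, and Deligne's criterion \cite{de} splits $\delta_b*\Phi$ into its cohomology modules there. These are semisimple as equivariant modules: submodules are automatically $J_b^\circ$-equivariant, and we can average over the finite component group.

Finally, transport these objects to $\cD_a$, choosing $\gamma$ in the normalizer of $T_H$. The parabolic subgroup $\gamma P_b\gamma^{-1}$ contains a conjugate of $T$ by $N_H(T_H)$, and the Lagrangian $\gamma L_b$ is a sum of joint eigenspaces of $T_H$ and $d$. There are finitely many such pairs. For each pair there are finitely many simple sheaves $\Phi$, and finitely many equivariant structures on the Lagrangian module.
\end{proof}

\subsection{The localization theorem}
\begin{thm}\label{locthm}
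For all $V$ and $V'$ there are isomorphisms
\[\Ext(x_V,x_{V'})\otimes_{R_G}\tR\simeq\Ext(\cE_V,\cE_{V'})\otimes_R\tR,\]
compatible with composition.
\end{thm}

\begin{proof}
For $x\in\cC_X$ consider the maps
\[\Ext_\Gamma(x_V,x)\longrightarrow\Ext(rx_V,rx)\longrightarrow\bigoplus_{b\in\sA_\lambda/W_H}\Ext_{K_b}(r_by_V,r_bx).\]
The first is induced by $r$, and the second is composition with the maps $r_b(u)$. Tensor the first term with $\tR$ over $R_G$, and the other two over $R[\hbar]$.

The composite sends $\phi$ to $(r_b(\phi u))_b$. It becomes an isomorphism by Lemma~\ref{clean}(1) and Lemma~\ref{localization}. The map $r_b(u)$ factors through the summand $\delta_b*i_b^!\cS_V$ in the source of \eqref{fixav}. So the second map becomes an isomorphism by Lemma~\ref{clean}(2). Hence the first map becomes an isomorphism too.

Now take $x=x_{V'}$ and use \eqref{EV}. The isomorphisms respect composition because $r$ is a functor.
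\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Purity}
Fix $a\in\sA_\lambda$. We apply \S\ref{exp} with $\sT=T_H$. For $\Gm$ we take the \emph{ordinary} loop rotation $t\mapsto zt$, with no contribution from $h$ or $d$. It commutes with $a$ and $T_H$. We orient it so that it scales $\psi$ and the symplectic form of $M(\K)$ with weight one.

Choose a polarization $M_a=T^*\bbV$ by subspaces spanned by joint eigenvectors of $T_H$ and $d$. Then $\cD_a^{T_H}$ is the category of $T_H$-equivariant $D$-modules on $\Gr^a_\lambda\times\bbV$, twisted by the gerbe of square roots of an equivariant line bundle. Choose a $\Gm$-linearization of this line bundle.

\begin{prop}\label{purity}
As a $T_H$-equivariant object, the component of $\cE_V$ in $\cD_a$ is a direct sum of images of pure objects $F_i\in\sE(\Gr^a_\lambda\times\bbV)$. These can be chosen so that all the spaces $\Ext(F_i,F_j)$ are pure, also when $V$ varies.
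\end{prop}

\begin{proof}
We continue to identify $\cD_b$ with $\cD_a$ for conjugate $a$ and $b$. Translation by $t^\mu$ changes the rotation by a cocharacter of $T_H$, which is harmless.

\emph{Step 1: pure lifts.} The fiber of $\delta_b$ at $\gamma\cdot1$ is $\gamma v_b$. Let $g$ be the image of $\gamma$ in $\Sp(M_b)$. Over a dense open subset of each component of $O_b$, the Lagrangians $gL_b$ lie in a single orbit of the Siegel parabolic subgroup of our polarization. So locally they are translates of one coordinate Lagrangian by elements of that subgroup.

The Siegel parabolic acts on $D(\bbV)$ by linear substitutions, by exponentials of quadratic forms, and by a square root of the determinant. The group $U$ acts by translations and by exponentials of affine functions. Therefore $\delta_b$ is generically of the form $e^\varphi\otimes\cL$ on its support, where $\cL$ has rank one and monodromy $\pm1$. The phase $\varphi$ is $T_H$-invariant. It has weight one, since it depends linearly on the pair consisting of the symplectic form and $\psi$. By Lemma~\ref{lift}, each component of $\delta_b$ has a pure lift, for any linearization of the twisting on $G_b/P_b$.

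A simple summand of $\Phi_b\cS_V$ defines a $G_b$-equivariant kernel on $G_b/P_b\times\Gr^b_\lambda$. Decompose it into pieces with connected support. Each piece is a pure Hodge module, with monodromy $\pm1$ along the $\Gm$-orbits. Changing the linearization on $G_b/P_b$ if necessary, we make it $\Gm$-equivariant. Convolution with this piece is an external product, locally on the source, followed by a proper direct image. So it preserves purity, and so does its right adjoint. Convolving the lifts of $\delta_b$ gives the $F_i$.

By adjunction, $\Ext(F_i,F_j)=\Ext(\delta_b,F)$ for a pure object $F\in\sE(G_b/P_b\times\bbV)$, where $\delta_b$ now denotes the lift of one component. The module $\Kir F$ is $J_b^\circ$-equivariant. It is also equivariant for a cover of the torus generated by $d-\frac12$, because this torus commutes with $J$ and preserves all the Lagrangians $L_{b'}$. We prove that $\Ext(\delta_b,F)$ is pure for every such $F$.

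\emph{Step 2: reduction to one point.} The orbit $O_b$ is an affine bundle over a union of partial flag varieties of $H(\K)\cap J_b$. The Bruhat cells give a paving of $O_b$ by orbits of a unipotent subgroup of $J_b$. Each cell $C$ is stable under $T_H\times\Gm$ and contains a fixed point $\xi=t^\mu$ with $\mu\in X_*(T_H)$.

Since $\delta_b$ is a $!$-extension, $\RHom(\delta_b,F)$ is filtered by the complexes $\RHom(i_C^*\delta_b,i_C^!F)$. By unipotent equivariance, $!$-restriction to $\xi$ does not change these complexes.

For an equivariant module, the $*$- and $!$-restrictions to a subvariety transversal to the orbits agree up to the usual shift and twist. So such restrictions preserve purity. In particular, $i_\xi^!i_C^*\delta_b$ is pure of the same weight as $\delta_b$.

After translating, we may assume that $\xi=1$ and $b=\nu+\varrho$. The Lagrangian $L_b$ is the conormal bundle of a coordinate subspace $\bbV^-\subset\bbV$, and $v_b$ is a shift of the constant module on $\bbV^-$. Hence $i_\xi^!i_C^*\delta_b$ is the pullback to $\bbV^-$ of a pure object of $\sE(\pt)$. By the case $Y=\pt$ of \S\ref{exp}, it remains to show that
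\begin{equation}\label{hyp}
q_*\,i^!_{\{1\}\times\bbV^-}F\in\sE(\pt),\qquad q\colon\bbV^-\to\pt,
\end{equation}
is pure of the same weight as $F$.

\emph{Step 3: contraction.} The tangent space of $G_b/P_b$ at $1$ is the sum, over $k>0$, of $t^{-k}$ times the eigenspace of $\nu+h/2$ on $\fg$ with eigenvalue $k$. The part on which $\ad h$ is positive is tangent to the orbit of $U(\K)\cap J_b$. The part on which $\ad h\le0$ exponentiates to a transversal slice $\Sigma$ to this orbit. The $!$-restriction of $F$ to $\Sigma\times\bbV$ is pure, as in Step 2.

Consider the rational cocharacter $\chi=\nu+(d-\frac12)$. It acts trivially on $\bbA^1$. On $\Sigma$ its weights have the form $k-i/2$ with $k>0\ge i$, so they are positive. On an eigenvector $mt^k\in M_b$ we have $\nu+d+k=0$, so $\chi$ has weight $-k-\frac12$. Thus $\chi$ has no zero weights on $M_b$, and its negative part is exactly $L_b$.

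It follows that $(1,0)$ is the only $\chi$-fixed point of $\Sigma\times\bbV$, and that $\{1\}\times\bbV^-$ is its repelling set. So \eqref{hyp} is a hyperbolic restriction. By Braden's theorem for $D$-modules \cite{br,dg}, the natural map between it and the compactly supported direct image of the $*$-restriction to the attracting set is an isomorphism. The first description does not decrease weights, and the second does not increase them. Hence \eqref{hyp} is pure.
\end{proof}

\subsection{Formality}
\begin{thm}\label{formal}
The dg algebra $\REnd(\bbL)$ is formal over $R$.
\end{thm}

\begin{proof}
We may work in a single summand $\cD_a^{J_a}$. Choose $V$ so that every principal simple object occurs in $\cE_V$. Let $F$ be the sum of the objects $F_i$ of Proposition~\ref{purity}, each shifted to have weight zero.

Then $\REnd_{T_H}(\Kir F)$ underlies an algebra in complexes of mixed Hodge structures, over the cochains of $BP_\lambda$. Deligne's splitting is an exact tensor functor that puts a weight grading on the complexification of a mixed Hodge structure. It therefore gives this algebra a second grading, with $R^n$ in weight $n$. By Proposition~\ref{purity}, its $n$th cohomology has weight $n$. The two remarks of \S\ref{descent} show that $\REnd_{T_H}(\Kir F)$, and hence $\REnd_{T_H}(\bbL)$, is formal over $R$.

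Let $\pi\colon BT_H\to BJ_a$ be the natural map. Up to a fibration in affine spaces it is smooth and projective, so $\C\to\pi_*\C$ has a retraction. Since
\[\REnd_{T_H}(\bbL)=\RHom_{J_a}(\bbL,\pi_*\C\otimes\bbL),\]
the morphism $\REnd_{J_a}(\bbL)\to\REnd_{T_H}(\bbL)$ has an $R$-linear bimodule retraction. Now apply Lemma~\ref{domination}.
\end{proof}

\subsection{The duality}
We prove parts (1)--(3). The algebra $E$ is nonnegatively graded and finite over $R$, and $E^0$ is semisimple. Put $\widehat E=\prod_nE^n$.

Set $\hbar=1$ in Theorem~\ref{locthm}. This shows that the completion at $\lambda$ of $\Hom_Q^{G^\vee}(Q\otimes V,Q\otimes V')$ is $\prod_n\Ext^n(\cE_V,\cE_{V'})$, compatibly with composition. By Lemma~\ref{semisimple}, the direct summands of the completed modules $Q\otimes V$ therefore form the category of finitely generated projective $\widehat E$-modules.

The modules $Q\otimes V$ are compact projective generators of the category of equivariant $Q$-modules. On a module with generalized infinitesimal character $\lambda$, the morphisms between them act through their completions. So $\cA_\lambda$ is the category of finitely generated $\widehat E$-modules killed by a power of $R^{>0}$. This proves (1). It also identifies $\widehat\cC_\lambda^\vee$ with the category of perfect complexes over $\widehat E$.

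By Theorem~\ref{formal}, $\cC_\lambda^\pr$ is $R$-linearly equivalent to the category of perfect dg modules over $E$, with zero differential. Let $\cM$ be the bounded homotopy category of finitely generated graded projective $E$-modules, and let $\langle1\rangle$ be the shift of grading. Let $\alpha$ be totalization and let $\beta$ be completion.

The formulas \eqref{degrade} hold for shifts of free modules, and hence for all objects by d\'evissage. An indecomposable summand of $E$ goes to a principal simple object under $\alpha$, and to an indecomposable projective under $\beta$.

In each of the three categories, an object has finite-dimensional $\Ext$-algebra exactly when $R^{>0}$ acts nilpotently on it. Such an object is a summand of its tensor product with the Koszul complex on large powers of generators of $R$. So these objects form the thick subcategory generated by the tensor product of $E$ with the Koszul complex of $R$. The functors $\alpha$ and $\beta$ preserve this generator. This proves (2).

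Let $\lambda$ be regular. Restricting the equivariance to the unipotent radical of $P_\lambda$ tensors morphism complexes over $R$ with $\C$. On the dual side, passing to the fiber at $\lambda$ does the same. Since our equivalences are $R$-linear, both categories in (3) are obtained from the bigraded dg algebra $E\otimes_R^{\mathbf L}\C$. The first arises by adding its two gradings, and the second by forgetting the internal grading. Taking for $\cM$ the perfect graded dg modules over this algebra proves (3).

\subsection{Generation}
We prove (4). Let $F\in\cD_a^{J_a}$ be a simple holonomic module. We first lift it to $\cC_X$.

Let $K^+=\Gamma_a\ltimes K^{++}$ be the subgroup of $\Gamma$ defined by the nonnegative eigenvalues of $a$. It is compact and open. Let $\Gr^+\subset\Gr$ be the attractor of $\Gr^a_\lambda$. It is a finite-dimensional affine bundle over $\Gr_\lambda^a$, and $K^{++}$ preserves its fibers.

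Pull $F$ back to $\Gr^+$, induce its coefficients from $M_a\oplus M_{>0}$, and take the $*$-direct image to $\Gr$. Call the result $y$. The Lie algebra of $K^{++}$ acts on the coefficients by elements of positive weight in the completed Weyl algebra, and these kill all $M_{>0}$-invariant vectors. Hence $y$ is a finite object of $\cD^{K^+}$. By base change, $r_ay=F$.

The base point of $\Gamma/K^+$ is an isolated $a$-fixed point, because $a$ has only negative weights on its tangent space. By \eqref{fixav}, $F$ is a direct summand of $r\Av(y)$ in the completed category. By hypothesis, $\Av(y)$ lies in the thick subcategory generated by the $x_V$. So, after completion, $F$ lies in the thick subcategory generated by $\bbL$.

It follows that the composition map
\[\RHom(\bbL,F)\otimes^{\mathbf L}_{\REnd(\bbL)}\RHom(F,\bbL)\longrightarrow\RHom(F,F)\]
becomes a quasi-isomorphism after applying $\otimes_R\tR$. Since $R$ is a direct summand of $\tR$, it is already a quasi-isomorphism. Write the first factor as a filtered colimit of perfect modules. Then we see that the identity of $F$ factors through an object of $\cC^\pr_\lambda$. So $F\in\cC_\lambda^\pr$. Holonomic modules have finite length, and therefore $\cC^\pr_\lambda=\cC_\lambda$. This completes the proof of Theorem~\ref{main}.\qed

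\section{Examples}

\subsection{Restoring the loop rotation}
In the known non-polarizable cases, the local conjecture is proved without loop rotation. This is enough for our purposes. Define $\cC^0_X$ and $Q_0$ in the same way as $\cC_X$ and $Q_\hbar$, with $J(\K)$ in place of $\Gamma$.

\begin{lem}\label{rotation}
Suppose that the $x_V$ generate $\cC^0_X$, and that $Q_0=\C[X^\vee]$ for a smooth affine variety $X^\vee$. Suppose also that some central element of $G^\vee$ acts on $Q_0$ by the parity of the degree. Then $Q_\hbar$ is flat over $\C[\hbar]$ with $Q_\hbar/\hbar Q_\hbar=Q_0$, and the $x_V$ generate $\cC_X$.
\end{lem}

\begin{proof}
For $x\in\cC_X$ there is a Gysin sequence
\[\Ext^{n-2}_\Gamma(x_V,x)\xrightarrow{\ \hbar\ }\Ext^n_\Gamma(x_V,x)\to\Ext^n_{J(\K)}(x_V,x)\to\Ext^{n-1}_\Gamma(x_V,x).\]
All these spaces vanish for $n\ll0$, by Lemma~\ref{clean}(1). For irreducible $V$ and $x=\delta$, the third term is concentrated in one parity. The first assertion follows.

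Consider graded equivariant $Q_\hbar$-modules whose isotypic components are bounded below. Nakayama's lemma applies to them. Since $Q_0$ is noetherian of finite homological dimension, such a module $N$ has a finite resolution by finitely generated projectives whenever $N/\hbar N$ is finitely generated.

For $x\in\cC_X$, the spaces $\Ext_\Gamma(x_V,x)$ form such a module $N$. By the Gysin sequence, $N/\hbar N$ embeds in a finitely generated $Q_0$-module. So $N$ has a finite projective resolution. Realize it by successively taking cones of maps from shifted summands of the $x_V$. We arrive at an object $x'$ with $\Ext_\Gamma(x_V,x')=0$ for all $V$. The Gysin sequence and generation of $\cC_X^0$ give $x'=0$. Hence $x$ lies in the thick subcategory generated by the $x_V$.
\end{proof}

\subsection{Proof of Theorem~\ref{mirabolic}}
Here $h=0$, $H$ is the diagonal $\Sp(2n)$, $M=\C^{2n}$ and $d=\frac12$. The gerbe $\kappa$ is the square root of the determinant bundle on the second factor.

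The main theorem of \cite{bft2} identifies the locally compact objects of $\cD^{H(\K)}$ with the perfect $G^\vee$-equivariant dg modules over the polynomial algebra on $\C^{2n+1}\otimes\C^{2n}$, with generators in degree one. It takes $\delta$ to the free module and commutes with the Satake actions. The element $(1,-1)\in G^\vee$ acts by the parity of the degree. So Lemma~\ref{rotation} applies, and $\cC_\lambda^\pr=\cC_\lambda$ for all rational $\lambda$.

The algebra $Q_\hbar$ is generated over $\C[\hbar]$ by its degree one part $\C^{2n+1}\otimes\C^{2n}$. On this part $[x,y]=\hbar\,\omega(x,y)$ for an invariant skew form $\omega$. The form is nonzero, because the quantum moment map realizes the nontrivial action of $\fg^\vee$ by inner derivations. It is nondegenerate, because the representation is irreducible. By flatness, $Q$ is the Weyl algebra $\sW(\C^{2n+1}\otimes\C^{2n})$. Its quantum moment map is the standard one, since $\fg^\vee$ is semisimple.

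Choose a regular $\lambda=(\lambda_1,\lambda_2)$ with all coordinates in $\frac12+\Z$. Then $s=(-1,-1)$ lies in $T_H$ and acts on $M$ by $-1$, so $\lambda$ is adapted. The determinant bundle restricts on the second factor of $\Gr^a_\lambda=\cB\times\cB$ to the line bundle of weight $\pm2\lambda_2$. All coordinates of this weight are odd, so modulo squares it is the Pl\"ucker bundle. Hence $\cC_\lambda$ is the first category of Theorem~\ref{mirabolic}.

On the dual side, $\rho$ has coordinates in $\frac12+\Z$ for $\SO(2n+1)$ and in $\Z$ for $\Sp(2n)$. Thus $\lambda-\rho\in\Z^n\times(\frac12+\Z)^n$. The theorem now follows from Theorem~\ref{main}.\qed

\subsection{An orthosymplectic pair}
Let $X=\C^{2n}\otimes\C^{2n}$, acted on by $\SO(2n)\times\Sp(2n)$. Mezer \cite[Theorem 1.1]{me} proved the local equivalence without loop rotation, with $X^\vee=T^*\SO(2n+1)$ graded in even degrees. Lemma~\ref{rotation} applies again. So Theorem~\ref{main} holds here for the whole category $\cC_\lambda$, with $Q$ a quantization of $T^*\SO(2n+1)$.

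\begin{thebibliography}{BDFRT}

\bibitem[BGS]{bgs} A.~Beilinson, V.~Ginzburg, W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem[BN]{bzn} D.~Ben-Zvi, D.~Nadler, \emph{Loop spaces and representations}, Duke Math. J. \textbf{162} (2013).

\bibitem[BZSV]{bzsv} D.~Ben-Zvi, Y.~Sakellaridis, A.~Venkatesh, \emph{Relative Langlands duality}, arXiv:2409.04677.

\bibitem[BF]{bf} R.~Bezrukavnikov, M.~Finkelberg, \emph{Equivariant Satake category and Kostant--Whittaker reduction}, Mosc. Math. J. \textbf{8} (2008).

\bibitem[BY]{by} R.~Bezrukavnikov, Z.~Yun, \emph{On Koszul duality for Kac--Moody groups}, Represent. Theory \textbf{17} (2013).

\bibitem[Br]{br} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups \textbf{8} (2003).

\bibitem[BDFRT]{bdfrt} A.~Braverman, G.~Dhillon, M.~Finkelberg, S.~Raskin, R.~Travkin, \emph{Coulomb branches of noncotangent type}, arXiv:2201.09475.

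\bibitem[BFT1]{bft} A.~Braverman, M.~Finkelberg, R.~Travkin, \emph{Relative Langlands duality and Koszul duality}, arXiv:2604.14085.

\bibitem[BFT2]{bft2} A.~Braverman, M.~Finkelberg, R.~Travkin, \emph{Orthosymplectic Satake equivalence, II}, arXiv:2207.03115.

\bibitem[CG]{cg} N.~Chriss, V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[De]{de} P.~Deligne, \emph{D\'ecompositions dans la cat\'egorie d\'eriv\'ee}, Proc. Sympos. Pure Math. \textbf{55}, Part 1 (1994).

\bibitem[DG]{dg} V.~Drinfeld, D.~Gaitsgory, \emph{On a theorem of Braden}, Transform. Groups \textbf{19} (2014).

\bibitem[FGT]{fgt} M.~Finkelberg, V.~Ginzburg, R.~Travkin, \emph{Lagrangian subvarieties of hyperspherical varieties}, arXiv:2310.19770.

\bibitem[FL]{fl} M.~Finkelberg, S.~Lysenko, \emph{Twisted geometric Satake equivalence}, J. Inst. Math. Jussieu \textbf{9} (2010).

\bibitem[FGV]{fgv} E.~Frenkel, D.~Gaitsgory, K.~Vilonen, \emph{Whittaker patterns in the geometry of moduli spaces of bundles on curves}, Ann. of Math. \textbf{153} (2001).

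\bibitem[Ga]{ga} D.~Gaitsgory, \emph{The local and global versions of the Whittaker category}, Pure Appl. Math. Q. \textbf{16} (2020).

\bibitem[KS]{ks} M.~Kontsevich, Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. \textbf{5} (2011).

\bibitem[Me]{me} D.~Mezer, \emph{Towards the relative Langlands duality for orthosymplectic pairs}, arXiv:2606.03187.

\bibitem[MSZ]{msz} A.~Milivojevi\'c, J.~Stelzig, L.~Zoller, \emph{Formality is preserved under domination}, arXiv:2306.12364.

\bibitem[Mo]{mo} T.~Mochizuki, \emph{Wild harmonic bundles and wild pure twistor $D$-modules}, Ast\'erisque \textbf{340} (2011).

\bibitem[Na]{na} H.~Nakajima, \emph{S-dual of Hamiltonian $G$ spaces and relative Langlands duality}, arXiv:2409.06303.

\bibitem[Ra]{ra} S.~Raskin, \emph{Homological methods in semi-infinite contexts}, arXiv:2002.01395.

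\bibitem[Si]{si} B.~Singh, \emph{Twisted Satake category}, arXiv:1211.0042.

\bibitem[So]{so} W.~Soergel, \emph{Langlands' philosophy and Koszul duality}, in: Algebra---representation theory, Kluwer, 2001.

\bibitem[Tu]{tu} S.~Tubach, \emph{Mixed Hodge modules on stacks}, Forum Math. Sigma \textbf{13} (2025).

\bibitem[We]{we} B.~Webster, \emph{Koszul duality between Higgs and Coulomb categories $\mathcal O$}, arXiv:1611.06541.

\end{thebibliography}

\end{document}
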